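\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Kbar}{\overline{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Ramification without Faltings' theorem]{Finite ramification and
post-critical finiteness without Faltings' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a finite endomorphism of a smooth projective variety. Bridy,
Ingram, Jones, Juul, Levy, Manes, Rubinstein-Salzedo, and Silverman showed that
if $\varphi$ is post-critically finite, then the iterated preimages of a general
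point generate a finitely ramified extension. Using Faltings' theorem, they
proved the converse for $\PP^1$ over a number field. We give simpler proofs of
both results at full strength. For the first we use the Nullstellensatz, and no
integral models. For the converse we replace Faltings' theorem by the
Mordell--Weil theorem: finite ramification would lift an infinite critical orbit
to a sequence in one Mordell--Weil group, and arbitrarily long runs of this
sequence would be nearly orthogonal.
\end{abstract}

\maketitle

\section{Introduction}

Iteration is one of the few explicit sources of infinite extensions of a number
field in which only finitely many primes ramify. Aitken, Hajir, and
Maire~\cite{ahm} obtained such extensions from the backward orbits of polynomials
whose critical points are all preperiodic, and the same was done for rational
functions in~\cite{ch,jm}. Bridy et al.~\cite{bridy} then treated varieties of
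any dimension, and showed that on $\PP^1$ no other maps have this property. The
purpose of this paper is to give short proofs of their two theorems from textbook
material.

We first recall the terminology of~\cite{bridy}.

\begin{definition}\label{def:pcf}
A finite endomorphism $\varphi$ of a smooth, irreducible variety $X$ is
\textbf{post-critically finite (PCF)} if it is \'etale on some non-empty open
set $W\subseteq X$ satisfying $\varphi^{-1}(W)\subseteq W$.
\end{definition}

If $X$ and $\varphi$ are defined over $K$, we always take $W$ to be defined over
$K$, as we may after intersecting its finitely many conjugates. On $\PP^1$ in
characteristic zero, the definition says that every critical point has a finite
forward orbit.

\begin{definition}
Let $K$ be the fraction field of a Dedekind domain $R$. For $\alpha\in X(K)$,
write $K_n(\alpha)=K(\varphi^{-n}(\alpha))$, write $K_\infty(\alpha)$ for the
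union of these fields, and write $S_\infty(\alpha)$ for the set of primes of $R$
ramifying in at least one of them. When $K$ is called a number field, $R$ is its
ring of integers.
\end{definition}

The first result is \cite[Theorem~3]{bridy}.

\begin{theorem}\label{th:finite}
Let $K$ be the fraction field of a Dedekind domain $R$, let $X/K$ be a smooth,
irreducible, projective variety, and let $\varphi$ be a PCF endomorphism of $X$
over $K$, with $W$ as in Definition~\ref{def:pcf}. Then $S_\infty(\alpha)$ is
finite for every $\alpha\in W(K)$.
\end{theorem}

The proof in~\cite{bridy} spreads out $X$, $W$, and $\varphi$ over a localization
of $R$ and applies a scheme-theoretic Chevalley--Weil theorem. We construct no
models. We reduce three incidence statements modulo $\p$, and observe that
inertia cannot move a point whose reduction differs from those of the other
points in its fiber. This is the classical idea behind the Chevalley--Weil and
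weak Mordell--Weil theorems, so the saving here is one of machinery.

The main simplification concerns the deeper result, \cite[Theorem~5]{bridy}.

\begin{theorem}\label{th:converse}
Let $K$ be a number field, and let $\varphi:\PP^1\to\PP^1$ be a finite morphism
over $K$ that is not PCF. If $\alpha\in\PP^1(K)$ has infinitely many iterated
preimages, then $S_\infty(\alpha)$ is infinite.
\end{theorem}

The original proof combines a Newton polygon argument with a theorem of Darmon
and Granville~\cite{dg}, which rests on Faltings' theorem. The later arguments
known to us also depend on the Mordell conjecture or on something stronger.
Ferraguti and Pagano~\cite{fp} use it for quadratic polynomials. Ferraguti,
Ingram, and Pagano~\cite[\S3]{fip} carry the proof over to global function
fields, where Samuel's theorem takes its place. Bridy and Tucker~\cite{bt} reach
a stronger conclusion under the $abc$ conjecture.

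Faltings' theorem prevents \emph{infinitely many} points of an orbit from lifting
to a suitable curve. Finite ramification, however, makes \emph{every} point of
the orbit lift, and this is much easier to refute, because one can compare
neighboring points. The Mordell--Weil theorem suffices, and no Diophantine
approximation is needed. The local argument shrinks as well: one identity for
$v$-adic distances replaces the changes of coordinates, power series, and Newton
polygons.

Playing height asymptotics against the Mordell--Weil rank is the method of
Dem'janenko and Manin~\cite{dem,manin} (see \cite[\S5.2]{serre}), which
Hindes~\cite{hindes} has applied to curves built from Chebyshev polynomials. What
we add is that the iterates of $\varphi$ supply as many independent maps as the
method requires. The plan of turning finite ramification into divisibility of
valuations along a critical orbit comes from~\cite{bridy}. A base point that is
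neither periodic nor post-critical is also used in~\cite{bt}, and a single field
containing all the needed roots is also used in~\cite{fip}.

\section{Proof of Theorem~\ref{th:finite}}

We use the following familiar consequence of the Nullstellensatz.

\begin{lemma}\label{lem:null}
If a finite system of polynomial equations and inequations over $R$ has no
solution in $\Kbar$, then for all but finitely many primes $\p$ it has no
solution in any field containing $R/\p$.
\end{lemma}

\begin{proof}
Replace each inequation $g\neq0$ by $tg-1=0$, with $t$ a new variable. The
resulting polynomials generate the unit ideal over $K$, so the ideal they
generate over $R$ contains a non-zero $c\in R$. Any $\p$ not dividing $c$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Embed $X$ in $\PP^N$. Let $A=\{\alpha\}$, let $D=X\setminus W$, let $\Gamma$ be
the graph of $\varphi$, and let
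\[
Y=\{(x,x')\in X\times X:\varphi(x)=\varphi(x')\}\setminus\{(x,x):x\in W\}.
\]
The set $Y$ is closed, since the diagonal of an \'etale morphism is an open
immersion. Fix homogeneous equations over $R$ for $A$ and $D$, and bihomogeneous
ones for $\Gamma$ and $Y$. For points over a residue field, membership in these
sets will mean that the equations hold. Over $\Kbar$ we have:
\begin{enumerate}
\item[(a)] if $x\in A$, then $x\notin D$;
\item[(b)] if $(x,y)\in\Gamma$ and $y\notin D$, then $x\notin D$;
\item[(c)] if $x\notin D$, then $(x,x)\notin Y$.
\end{enumerate}
Each statement asserts that finitely many systems of equations and inequations
in the homogeneous coordinates are insoluble. By Lemma~\ref{lem:null}, all three
hold over every field containing $R/\p$, for all $\p$ outside a finite set $S$.

Fix $n\geq1$ and $\p\notin S$. The extension $K_n(\alpha)/K$ is Galois, because
$\varphi^n$ is \'etale above $W$. Let $\sigma$ lie in the inertia group of a prime
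above $\p$, and denote reduction at that prime by a bar. Given
$\gamma_n\in\varphi^{-n}(\alpha)$, put $\gamma_{i-1}=\varphi(\gamma_i)$, so that
$\gamma_0=\alpha$. By (a) and (b), no $\bar\gamma_i$ lies in $D$. If $\sigma$
fixed $\gamma_{i-1}$ but moved $\gamma_i$, then $(\gamma_i,\sigma\gamma_i)$ would
lie in $Y$. So would its reduction $(\bar\gamma_i,\bar\gamma_i)$, contrary to
(c). Since $\sigma$ fixes $\gamma_0$, it therefore fixes $\gamma_n$. Thus the
inertia group is trivial, and $S_\infty(\alpha)\subseteq S$.
\end{proof}

\begin{remark}
For $X=\PP^1$ over a number field, the conclusion holds for $\alpha\in D$ too, as
in \cite[Theorem~8]{bridy}. Indeed, $E=\varphi^{-1}(D)$ is a finite set containing
$D$, and an iterated preimage of $\alpha$ either lies in $E$ or is an iterated
preimage of a point of $E\setminus D$. Apply Theorem~\ref{th:finite} over $K(E)$
to these finitely many points.
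\end{remark}

\section{An example}

The set $S$ can be read off from (a), (b), and (c).

\begin{example}
Take $\varphi(z)=z^2-1$ over $\Q$, with $D=\{0,-1,\infty\}$, and let
$\alpha=a/b\notin D$ be in lowest terms. Statement (a) survives modulo $p$ unless
$p\mid ab(a+b)$, and (b) survives modulo every prime. The set $Y$ consists of the
curve $x'=-x$ and the point $(-1,-1)$, so (c) survives for odd $p$. Hence only
primes dividing $2ab(a+b)$ can ramify.
\end{example}

\section{The converse for morphisms of $\PP^1$}

From now on $K$ is a number field, and $h$ is the absolute logarithmic height on
$\PP^1$. Besides the finiteness of the class group and the $S$-unit theorem, we
use the following standard facts, found in \cite[\S\S B.2, B.3, B.5 and
Part~C]{hs}.
\begin{itemize}
\item (Northcott) Over a number field, $\PP^1$ has only finitely many points of
bounded height.
\item Weil heights are additive and functorial up to $O(1)$. On a smooth,
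irreducible, projective curve over $\Qbar$, if $\deg D>0$, then
$h_E/h_D\to\deg E/\deg D$ as $h_D\to\infty$.
\item (N\'eron--Tate) For a symmetric ample divisor class $H$ on an abelian
variety $J/\Qbar$, there is a real-valued symmetric bilinear form on $J(\Qbar)$
with $\langle P,P\rangle=h_H(P)+O(1)$.
\item (Mordell--Weil) If $J$ is defined over a number field $L$, then $J(L)$ is
finitely generated.
\end{itemize}
Let $Z$ be a curve as in the second fact, let $x:Z\to\PP^1$ be non-constant, and
let $u,u':Z\to J$ be morphisms. The second and third facts show that
$\langle u(z),u(z)\rangle/h(x(z))$ tends to $\deg u^*H/\deg x$. Applying this to
$u$, $u'$, and $u+u'$, we see that
\begin{equation}\label{eq:limit}
[u,u']:=\lim_{h(x(z))\to\infty}\frac{\langle u(z),u'(z)\rangle}{h(x(z))}
\quad\text{exists, and $[u,u]>0$ if $u$ is non-constant.}
\end{equation}

Our first lemma is the substitute for Faltings' theorem.

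\begin{lemma}\label{lem:global}
Let $L$ be a number field, let $e\geq2$, and let $\varphi\in L(z)$ be
non-constant. Let $B=\{\beta_1,\dots,\beta_4\}$ be a set of four points of
$\PP^1(L)$, and let $f\in L(z)$ have divisor
$(\beta_1)+(\beta_2)-(\beta_3)-(\beta_4)$. Suppose that $f\circ\varphi^j$ has a
simple zero outside $B$ for every $j\geq1$. If $a_1,a_2,\ldots$ are distinct
points of $\PP^1(L)\setminus B$ with $a_{n+1}=\varphi(a_n)$, then some $f(a_n)$
is not an $e$th power in $L$.
\end{lemma}

\begin{proof}
Suppose that $f(a_n)=b_n^e$ with $b_n\in L$ for all $n$. Let $C$ be the smooth
projective curve $y^e=f(x)$. The map $x:C\to\PP^1$ is totally ramified over $B$
and unramified elsewhere, so $C$ has genus $e-1\geq1$. Embed $C$ in its Jacobian
$J$, taking as origin the point $O\in C(L)$ over $\beta_1$, and put
$P_n=(a_n,b_n)\in J(L)$. Every fiber of $x$ is linearly equivalent to the fiber
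$e(O)$, so
\begin{equation}\label{eq:trace}
\sum_{\omega^e=1}(a_n,\omega b_n)=0\quad\text{in }J(\Qbar).
\end{equation}

Fix $j\geq1$, and let $Z$ be the smooth projective curve over $\Qbar$ given by
\[
y^e=f(x),\qquad w^e=f(\varphi^j(x)).
\]
It is irreducible by Eisenstein's criterion, since a simple zero of
$f\circ\varphi^j$ outside $B$ remains simple on $C$. It has two non-constant maps
to $C\subseteq J$, namely $u=(x,y)$ and $u'=(\varphi^j(x),w)$. By Northcott's
theorem $h(a_n)\to\infty$. So for each $e$th root of unity $\omega$ we may compute
the limit~\eqref{eq:limit} along the points $(a_n,b_n,\omega b_{n+j})$ of $Z$:
\[
[u,u']=\lim_{n\to\infty}
\frac{\langle P_n,(a_{n+j},\omega b_{n+j})\rangle}{h(a_n)}.
\]
Summing over $\omega$ and using~\eqref{eq:trace} gives $[u,u']=0$. On the other
hand, $[u,u]$ and $[u',u']$ are positive. Taking $\omega=1$, and writing
$|P|^2=\langle P,P\rangle$, we get
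\[
\lim_{n\to\infty}\frac{\langle P_n,P_{n+j}\rangle}{|P_n|\,|P_{n+j}|}
=\frac{[u,u']}{\sqrt{[u,u]\,[u',u']}}=0.
\]

This holds for every $j\geq1$. Hence, with $r$ the rank of $J(L)$, the Gram matrix
of the $r+1$ vectors $P_n/|P_n|,\dots,P_{n+r}/|P_{n+r}|$ tends to the identity as
$n\to\infty$. But it is singular, because these vectors lie in the
$r$-dimensional space $J(L)\otimes\mathbb{R}$. This is a contradiction.
\end{proof}

For the local step, let $v$ be a non-archimedean valuation on $\Kbar$. Call a
pair $(x_0,x_1)$ \emph{primitive} if $\min(v(x_0),v(x_1))=0$, and for
$x,y\in\PP^1(\Kbar)$ in primitive coordinates put
\[
\lambda(x,y)=v(x_0y_1-x_1y_0)\in[0,\infty].
\]
This is symmetric, and is positive exactly when $x$ and $y$ have the same
reduction. Suppose that $\varphi$ has good reduction, that is, $\varphi=[F:G]$
for $v$-integral forms with unit resultant. We then have the standard identity
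\begin{equation}\label{eq:pullback}
\lambda(\varphi(x),y)=\sum_{\varphi(z)=y}\lambda(x,z),
\end{equation}
in which each $z$ is counted with multiplicity. To see it, factor
\[
y_1F-y_0G=c\prod_{\varphi(z)=y}(z_1X_0-z_0X_1)
\]
with all coordinates primitive. The reductions of $F$ and $G$ have no common
zero, so the left side has non-zero reduction, and $v(c)=0$ by Gauss's lemma. For
the same reason $(F(x_0,x_1),G(x_0,x_1))$ is primitive. Evaluating at $(x_0,x_1)$
gives~\eqref{eq:pullback}.

\begin{lemma}\label{lem:local}
Suppose that $\varphi$ has good reduction at $v$ and local degree $e$ at $\zeta$,
and that no other point of $\varphi^{-1}(\varphi(\zeta))$ has the same reduction
as $\zeta$. Let $T\subseteq\PP^1(\Kbar)$ satisfy $\varphi^{-1}(T)\subseteq T$. If
$\lambda(\zeta,\gamma)\in\Z$ for all $\gamma\in T$, then
$\lambda(\varphi^n(\zeta),\delta)\in e\Z$ for all $\delta\in T$ and $n\geq1$.
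\end{lemma}

\begin{proof}
By~\eqref{eq:pullback}, the case $n$ implies the case $n+1$, so let $n=1$. We may
assume that $\lambda(\varphi(\zeta),\delta)>0$. By~\eqref{eq:pullback}, some
$\gamma\in\varphi^{-1}(\delta)$ then has the same reduction as $\zeta$. Now
apply~\eqref{eq:pullback} with $x=\gamma$ and $y=\varphi(\zeta)$. Only $z=\zeta$
contributes to the sum, so
$\lambda(\delta,\varphi(\zeta))=e\,\lambda(\gamma,\zeta)\in e\Z$.
\end{proof}

The theorem follows on putting the two lemmas together.

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Suppose that $S_\infty(\alpha)$ is finite. Since $\varphi$ is not PCF, it has a
critical point $\zeta$, say of local degree $e\geq2$, for which the points
$a_n=\varphi^n(\zeta)$ are distinct. In particular $\deg\varphi\geq2$.

Any forward orbit contains only finitely many iterated preimages of $\alpha$,
because an infinite orbit visits $\alpha$ at most once. So we can choose an
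iterated preimage $\beta$ of $\alpha$ that is not of the form $\varphi^m(\xi)$
with $m\geq0$ and $\xi$ either critical or equal to $\alpha$. Then $\beta$ is not
periodic, and $T=\bigcup_{m\geq0}\varphi^{-m}(\beta)$ contains no critical point
and no $a_n$. The set $\varphi^{-2}(\beta)$ thus has $(\deg\varphi)^2\geq4$
elements. Choose four of them, $B=\{\beta_1,\dots,\beta_4\}$. Replacing $K$ by a
finite extension, which keeps $S_\infty(\alpha)$ finite, we may assume that the
points of $B$ and of $\varphi^{-1}(\varphi(\zeta))$ are $K$-rational. Let $\ell_i$
be a non-zero linear form over $K$ vanishing at $\beta_i$, and set
\[
f=\frac{\ell_1\ell_2}{\ell_3\ell_4}.
\]
For $j\geq1$, any $z\in\varphi^{-j}(\beta_1)$ is a simple zero of
$f\circ\varphi^j$, since $T$ contains no critical point. It lies outside $B$,
since otherwise $\varphi^j(\beta)=\varphi^{j+2}(z)=\beta$.

Take a finite set of primes $S\supseteq S_\infty(\alpha)$ so large that the ring
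of $S$-integers is principal and that, at every $\p\notin S$, the map $\varphi$
has good reduction, the distinct points of $\varphi^{-1}(\varphi(\zeta))$ have
distinct reductions, and each $\ell_i$ has primitive coefficients. For
$\p\notin S$, extend the normalized $\p$-adic valuation to a valuation $v$ on
$\Kbar$. As $\p$ is unramified in $K_\infty(\alpha)$, the values of $v$ on
$K_\infty(\alpha)^\times$ are integers. Hence $\lambda(\zeta,\gamma)\in\Z$ for all
$\gamma\in T$, and Lemma~\ref{lem:local} gives
\[
v(f(a_n))=\lambda(a_n,\beta_1)+\lambda(a_n,\beta_2)
-\lambda(a_n,\beta_3)-\lambda(a_n,\beta_4)\in e\Z\qquad(n\geq1).
\]
So every $f(a_n)$ is an $S$-unit times an $e$th power in $K$. Adjoin to $K$ an
$e$th root of each member of a finite generating set of the $S$-units. In the
resulting number field $L$, every $f(a_n)$ is an $e$th power, which contradicts
Lemma~\ref{lem:global}.
\end{proof}

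\begin{remark}
When $\zeta$ is a simple critical point, $C=J$ is an elliptic curve, and the proof
needs heights and the Mordell--Weil theorem only in that case.
\end{remark}

It is conjectured in~\cite{bridy} that Theorem~\ref{th:converse} has an analogue in
higher dimension. The argument above does not address this, since it relies on
the critical orbit being a sequence of points on one fixed curve.

\end{document}
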